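\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\B{\mathbb B}
\def\E{\mathbb E}
\def\N{\mathcal N}
\def\eps{\varepsilon}
\def\dBM{d_{\operatorname{BM}}}

\title{On the volume of convolution bodies in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\delta$-convolution body of a convex body $K\subseteq\R^n$ consists of the vectors $x$ such that $K+x$ covers at least a fraction $\delta$ of $K$. Haddad proved that, among planar convex bodies of given area, ellipses never maximize its area. We show that the plane is the only exception: for $n\ge3$ and $\delta$ close to $1$, ellipsoids are the unique maximizers. For each $n\geq 3$ we also find the exact value of $\delta$ that separates local maximality of ellipsoids from its failure. In the plane we show that infinitely many regular polygons beat the disc for every $\delta$, and that the largest relative excess over the disc has order $(1-\delta)^4$.
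\end{abstract}
\maketitle

\section{Introduction}

The covariogram of a convex body $K\subseteq\R^n$ is the function $g_K(x)=|K\cap(K+x)|$, where $|\cdot|$ denotes volume. Its superlevel sets
\[C_\delta K=\{x\in\R^n: g_K(x)\ge\delta|K|\},\qquad \delta\in(0,1),\]
are the convolution bodies of $K$. Writing $B_K$ for a Euclidean ball with $|B_K|=|K|$, we study the affine invariant
\[\Phi_\delta(K)=\frac{|C_\delta K|}{|C_\delta B_K|}.\]

Let $\Pi^*K$ be the polar projection body, whose radial function at $v$ is the reciprocal of the $(n-1)$-volume of the projection of $K$ onto $v^\perp$. By results of Matheron \cite{Ma} and Schmuckenschl\"ager \cite{Schm}, $\Phi_\delta(K)\to|\Pi^*K|/|\Pi^*B_K|$ as $\delta\to1^-$. The Petty projection inequality \cite[Section 10.9]{Schn} says that this limit is at most $1$, with equality only for ellipsoids. Ellipsoids are also extremal for several averages over $\delta$, by the work of Kiener \cite{Ki} and of Haddad and Ludwig \cite{HL}. This led Haddad to ask about a single level.

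\begin{question}[{\cite[Question 1.3]{Ha}}]\label{question}
Does some $\delta\in(0,1)$ satisfy $\Phi_\delta(K)\le1$ for all symmetric convex bodies $K\subseteq\R^n$?
\end{question}

He showed that for $n=2$ the answer is negative \cite[Theorem 1.9]{Ha}: for each $\delta$ there are smooth symmetric perturbations of the disc with $\Phi_\delta>1$. To our knowledge the question has remained open for every $n\ge3$. We settle it in all these dimensions. The answer is positive, and symmetry is not needed. Put
\[A(K)=\inf\{|K\triangle E|/|K| : E\text{ an ellipsoid},\ |E|=|K|\}.\]

\begin{theorem}\label{thm_global}
For each $n\ge3$ there are $\delta_n<1$ and $c>0$ such that
\begin{equation}\label{eq_main}
|C_\delta K|\le\big(1-cA(K)^2\big)\,|C_\delta B_K|
\end{equation}
for all $\delta\in[\delta_n,1)$ and all convex bodies $K\subseteq\R^n$. In particular $|C_\delta K|\le|C_\delta B_K|$, with equality if and only if $K$ is an ellipsoid.
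\end{theorem}

Since $c$ does not depend on $\delta$, the limit $\delta\to1^-$ gives a quadratic stability estimate for the Petty projection inequality when $n\ge3$. A stability estimate in the Banach--Mazur distance is due to B\"or\"oczky \cite{Bo}.

The number $\delta_n$ comes from a compactness argument, but the local problem has an explicit threshold. Let $\B$ be the unit ball. Then $C_\delta\B=2a\B$, where $a\in(0,1)$ is determined by
\begin{equation}\label{eq_delta}
\delta=\int_a^1(1-z^2)^{\frac{n-1}2}dz\Big/\int_0^1(1-z^2)^{\frac{n-1}2}dz .
\end{equation}
Define $\delta_n^*$ by \eqref{eq_delta} with
\[a^2=\frac13\quad\text{if }n=3,\qquad a^2=\frac{n+1}{2n+4}\quad\text{if }n\ge4.\]
Thus $\delta_3^*=1-\frac4{3\sqrt3}\approx0.230$ and $\delta_4^*\approx0.117$, and $\delta_n^*$ has order $n^{-1/2}2^{-n/2}$ for large $n$. We write $\dBM(K,\B)$ for the least $\lambda\geq 0$ such that $K$ contains an ellipsoid $E$ and lies in a translate of $e^\lambda E$.

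\begin{theorem}\label{thm_local}
Let $n\ge3$.
\begin{enumerate}
\item For each $\delta_0\in(\delta_n^*,1)$ there are $\eps,c>0$ such that \eqref{eq_main} holds for all $\delta\in[\delta_0,1)$ and all convex bodies with $\dBM(K,\B)\le\eps$.
\item For each $\delta\in(0,\delta_n^*)$ there are convex bodies with $\Phi_\delta(K)>1$ arbitrarily close to $\B$ in the $C^\infty$ topology. For $n\ge4$ they can be taken symmetric.
\end{enumerate}
\end{theorem}

Part (2) extends Haddad's theorem to higher dimensions, and part (1) shows that its range is optimal, up to the endpoint. In this language, his theorem says that $\delta_2^*=1$.

Our method also strengthens the planar result. It is left open in \cite{Ha} whether regular polygons are counterexamples to Question \ref{question}. They are, for every $\delta$.

\begin{theorem}\label{thm_polygons}
Fix $\delta\in(0,1)$ and define $\theta\in(0,\pi)$ by $\theta+\sin\theta=\pi(1-\delta)$. Let $K_N$ be a regular $N$-gon and let $x_N$ be the fractional part of $N\theta/2\pi$. Then, as $N\to\infty$,
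\[\Phi_\delta(K_N)=1+\frac{2\pi^4}{45N^4\sin^2\theta}\Big(1-\cos\theta-30x_N^2(1-x_N)^2\Big)+O(N^{-5}).\]
Consequently $\Phi_\delta(K_N)>1$ for a set of even $N$ of positive lower density.
\end{theorem}

We can also measure how much the planar inequality fails.

\begin{theorem}\label{thm_excess}
There are $c,C>0$ such that, for all $\delta$ sufficiently close to $1$,
\[c(1-\delta)^4\le\sup_{K\subseteq\R^2}\Phi_\delta(K)-1\le C(1-\delta)^4 .\]
The supremum may be taken over all convex bodies or over the symmetric ones.
\end{theorem}

The four theorems follow from one second-order expansion of $\Phi_\delta$ at the ball, Theorem \ref{thm_expansion}. It requires no smoothness, and its error term is uniform as $\delta\to1^-$. The lack of such uniformity was identified in \cite{Ha} as the obstacle to a positive answer. The expansion also explains the role of the dimension. The coefficient of the $k$-th harmonic has, up to a correction, the sign of $P_k(\cos\theta)-\cos\theta$, where $P_k$ is the normalized Gegenbauer polynomial and $a=\sin(\theta/2)$. In the plane $P_k(\cos\theta)=\cos k\theta$ returns arbitrarily close to $1$, while for $n\ge3$ it tends to $0$.

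The reduction to a neighbourhood of the ball, and the second variation along smooth planar families, are from \cite{Ha}. Expanding a deficit in spherical harmonics for nearly spherical convex bodies is Fuglede's method \cite{Fu}; Christ \cite{Ch} used spherical harmonics in a related way for the Riesz--Sobolev inequality. Identity \eqref{eq_fuglede} below is the analogue, for a kernel carried by a sphere, of the decomposition of the fractional perimeter used by Figalli, Fusco, Maggi, Millot and Morini \cite{FFMMM}.

We do not decide the case $\delta=\delta_n^*$, nor the following question.

\begin{question}
Let $n\geq3$. Do ellipsoids maximize $\Phi_\delta$ among all convex bodies for every $\delta>\delta_n^*$?
\end{question}

Section \ref{sec_notation} fixes the notation, and Section \ref{sec_prelim} contains the estimates that depend on convexity. The expansion is proved in Section \ref{sec_expansion} and the signs of its coefficients are determined in Section \ref{sec_sign}. Theorems \ref{thm_global} and \ref{thm_local} are proved in Section \ref{sec_max}, and the planar theorems in Section \ref{sec_plane}.

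\section{Notation}\label{sec_notation}

Besides $\delta$ and $a$, related by \eqref{eq_delta}, we use
\[b=\sqrt{1-a^2},\qquad\theta=2\arcsin a,\qquad t=\cos\theta=1-2a^2 .\]
The map $\delta\mapsto t$ is an increasing bijection from $(0,1)$ to $(-1,1)$. The threshold $\delta_n^*$ corresponds to
\[t_3=\frac13,\qquad t_n=\frac1{n+2}\quad(n\ge4).\]

Averages for the rotation invariant probability measure are denoted by $\E$. In $\E_u$ and $\E_v$ the variable runs over $S^{n-1}$, and in $\E_w$ it runs over $S^{n-1}\cap v^\perp$. The norm of $L^2(S^{n-1})$ for this measure is $\|\cdot\|$. The area of $S^{n-2}$ is $|S^{n-2}|$, with $|S^0|=2$.

A convex body $K$ is called \emph{$\eps$-round} if $|K|=|\B|$ and $(1-\eps)\B\subseteq K\subseteq(1+\eps)\B$. For such a body, with radial function $\rho$, we set
\[\eta=\sqrt\eps,\qquad f=\frac{\rho^n-1}n=\sum_{k\ge1}f_k ,\]
where $f_k$ is a spherical harmonic of degree $k$. There is no constant term because $|K|=|\B|$.

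For the following facts see \cite{Gr,Sz}. Let $\lambda_k=k(k+n-2)$, and let $P_k$ be the polynomial of degree $k$ with $P_k(1)=1$ and
\begin{equation}\label{eq_ode}
(1-x^2)P_k''-(n-1)xP_k'+\lambda_kP_k=0 .
\end{equation}
It satisfies $|P_k|\le1$ on $[-1,1]$. The operator
\[T_z\varphi(v)=\E_w\,\varphi\big(zv+\sqrt{1-z^2}\,w\big)\]
is a contraction of $L^2$, and multiplies harmonics of degree $k$ by $P_k(z)$. The polynomial $Q_k=(n-1)P_k'/\lambda_k$ is the polynomial $P_{k-1}$ of dimension $n+2$.

Put $R_k=Q_k(a)/a$ for even $k\geq2$, and $R_k=0$ for odd $k$. For even $k$, the quotient $Q_k(x)/x$ is a multiple of the Jacobi polynomial with parameters $(\frac{n-1}2,\frac12)$ evaluated at $2x^2-1$, and the modulus of that polynomial on $[-1,1]$ is largest at $1$ \cite[Theorems 4.1 and 7.32.1]{Sz}. Hence $|R_k|\le1$. Finally let
\begin{equation}\label{eq_mu}
\begin{gathered}
\mu_k=\frac{P_k(t)-t}{1-t}+R_k\big(R_k-2P_k(a)\big),\qquad \nu_k=1+\frac{1-P_k(t)}{1-t},\\
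\N=\sum_{k\ge1}\nu_k\|f_k\|^2 .
\end{gathered}
\end{equation}
We have
\begin{equation}\label{eq_munu}
\mu_1=\mu_2=0,\qquad \nu_1,\nu_2\le5,\qquad \nu_k\ge1,\qquad\mu_k+\nu_k\le5 .
\end{equation}

In Sections \ref{sec_prelim} and \ref{sec_expansion} we fix $\delta_0\in(0,1)$ and assume $\delta\ge\delta_0$, that is, $a\le a_0$ for some $a_0<1$. We also fix $a_0<a_1<a_2<1$. There, the constants $c$ and $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $n$ and $\delta_0$, and $\eps$ is small in terms of $n$ and $\delta_0$. No constant depends on a lower bound for $a$.

\section{Preliminary results}\label{sec_prelim}

The first proposition is a variant of \cite[Proposition 1.4]{Ha}, with essentially the same proof.

\begin{proposition}\label{prop_far}
For each $\eps>0$ there is $\sigma>0$ such that $\Phi_\delta(K)\le1-\sigma$ whenever $\dBM(K,\B)\ge\eps$ and $\delta\ge1-\sigma$.
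\end{proposition}
\begin{proof}
On $s\ge0$ the function $s\mapsto g_K(sv)$ is convex and log-concave, with initial slope $-1/\rho_{\Pi^*K}(v)$. This gives the inclusions of \cite{Schm},
\[(1-\delta)|K|\,\Pi^*K\subseteq C_\delta K\subseteq\log(1/\delta)|K|\,\Pi^*K ,\]
and hence
\[\Phi_\delta(K)\le\Big(\frac{\log(1/\delta)}{1-\delta}\Big)^n\frac{|\Pi^*K|}{|\Pi^*B_K|}.\]
The first factor tends to $1$ as $\delta\to1^-$. The second is a continuous affine invariant, and the affine classes with $\dBM(K,\B)\ge\eps$ form a compact set. By the equality case of Petty's inequality, its maximum on that set is less than $1$.
\end{proof}

\begin{proposition}\label{prop_position}
If $\dBM(K,\B)\le\eps$, then $K$ has a $C\eps$-round affine image for which $\|f_1\|+\|f_2\|\lesssim\eps\|f\|$.
\end{proposition}
\begin{proof}
We may assume $\B\subseteq K\subseteq(1+C\eps)\B$. The centroid and the covariance matrix of $K$ are then within $O(\eps)$ of those of $\B$. So an affine map within $O(\eps)$ of the identity gives $K$ volume $|\B|$, centroid $0$ and scalar covariance matrix. In this position $\rho^{n+1}$ is orthogonal to the harmonics of degree $1$, and $\rho^{n+2}$ to those of degree $2$. It remains to note that $\rho^{n+j}=1+(n+j)f+O(\eps|f|)$ for $j=1,2$.
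\end{proof}

For the rest of this section $K$ is $\eps$-round and $v,w$ are orthonormal vectors. For $|z|<1-\eps$ define
\[r(z)=\max\{r\ge0:zv+rw\in K\},\qquad r_0(z)=\sqrt{1-z^2},\]
\[H=\frac{r^{n-1}}{n-1},\qquad H_0=\frac{r_0^{n-1}}{n-1},\qquad q=H-H_0 .\]

\begin{proposition}\label{prop_lip}
The function $\rho$ is $C\eta$-Lipschitz. On $[-a_2,a_2]$ we have $|q|\lesssim\eps$, the functions $r-r_0$ and $q$ are $C\eta$-Lipschitz, and
\begin{equation}\label{eq_linear}
q(z)=(1+O(\eta))\,r_0(z)^{n-3}f\big(zv+r_0(z)w\big).
\end{equation}
\end{proposition}
\begin{proof}
Suppose that a convex or concave function on an interval is within $O(\eps)$ of a function with bounded second derivative. Its one-sided derivatives lie between its difference quotients with steps $\eta$ and $-\eta$. So the derivatives of the two functions differ by $O(\eta)$, away from the endpoints. Applied to the concave function $r$, this gives the claims on $r-r_0$ and $q$. Applied to the gauge of $K$ on lines tangent to $S^{n-1}$, it gives the claim on $\rho$.

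Let $u=zv+r_0w$ and $y=zv+rw\in\partial K$. Then $\big|y/|y|-u\big|\lesssim|r-r_0|$ and
\[\rho(y/|y|)=|y|=1+r_0(r-r_0)+O((r-r_0)^2).\]
Hence $\rho(u)-1=(1+O(\eta))\,r_0(r-r_0)$. Since $f=(1+O(\eps))(\rho-1)$ and $q=(1+O(\eps))\,r_0^{n-2}(r-r_0)$, we obtain \eqref{eq_linear}.
\end{proof}

We next express the covariogram through a sliding window of length $2s$. For $0<s\le a_1$, and a constant $C_0$ chosen below, put
\[F(s,\tau)=\int_{\tau-s}^{\tau+s}H(z)\,dz,\qquad\gamma(s)=\max_{|\tau|\le C_0\eta}F(s,\tau)-F(s,0).\]

\begin{proposition}\label{prop_window}
The function $F(s,0)+\gamma(s)$ is concave, $0\le\gamma(s)\lesssim\eps s$, and
\begin{equation}\label{eq_window}
|K|-g_K(2sv)=|S^{n-2}|\;\E_w\big[F(s,0)+\gamma(s)\big].
\end{equation}
The maximum defining $\gamma(s)$ is attained at a critical point $\tau_*$ of $F(s,\cdot)$.
\end{proposition}
\begin{proof}
Since $r_0''\le-1$, the difference $r_0(\tau+s)-r_0(\tau-s)$ has the sign of $-\tau$ and modulus at least $2s|\tau|$. The contribution of $r-r_0$ to the same difference is $O(\eta s)$. So for a suitable $C_0$ there is $\tau_*$ with $|\tau_*|<C_0\eta$ and $r(\tau_*+s)=r(\tau_*-s)=:r_*$. This $\tau_*$ is a critical point of $F(s,\cdot)$.

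For $p\geq0$ let $I_p=\{z:zv+pw\in K\}$, an interval of length $\ell(p)$. Then
\[F(s,\tau)=\int_0^\infty\big|I_p\cap[\tau-s,\tau+s]\big|\,p^{n-2}dp\le\int_0^\infty\min\{\ell(p),2s\}\,p^{n-2}dp .\]
By convexity, $I_p$ contains $[\tau_*-s,\tau_*+s]$ when $p\le r_*$, and is contained in it when $p>r_*$. Thus equality holds for $\tau=\tau_*$, and the last integral equals $F(s,0)+\gamma(s)$. It is concave in $s$. A chord of $K$ of length $\ell$ parallel to $v$ meets $K\setminus(K+2sv)$ in a set of length $\min\{\ell,2s\}$, so polar coordinates in $v^\perp$ give \eqref{eq_window}. Finally $|\partial_\tau F|=|H(\tau+s)-H(\tau-s)|\lesssim\eta s$ for $|\tau|\le C_0\eta$, whence $\gamma(s)\lesssim\eta^2s$.
\end{proof}

When $a$ is much smaller than $\eta$, the optimal window may be displaced by many times its length, and $\gamma$ is not close to a quadratic form in $f$. The next estimate allows us to freeze the length of the window nevertheless. After that we shall only need the average of $\gamma$.

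\begin{proposition}\label{prop_freeze}
If $|h|\le\eta/2$, then $|\gamma(a(1+h))-\gamma(a)|\lesssim\eta\,(\gamma(a)+ah^2)$.
\end{proposition}
\begin{proof}
Let $C_1$ be a large constant, and assume first that $a\ge C_1\eta$. For almost every $|\tau|\le C_0\eta$,
\[\partial_\tau^2F(a,\tau)=H'(\tau+a)-H'(\tau-a)=-2ab^{n-3}+O(\eta)\le-2ca ;\]
the last inequality fixes $C_1$. If $\tau_*$ is the maximizer for $s=a$, it follows that
\[F(a,\tau)-F(a,0)\le\gamma(a)-ca(\tau-\tau_*)^2,\qquad\text{and so}\qquad ca\tau_*^2\le\gamma(a).\]
Replacing $a$ by $a(1+h)$ changes $F(a,\tau)-F(a,0)$ by
\[\Delta(\tau)=\int_a^{a(1+h)}\!\int_0^\tau\big(H'(x+z)+H'(x-z)\big)\,dx\,dz .\]
The integrand is $O(\eta)$, because $H_0'$ is odd and $|x|+|q'|\lesssim\eta$. Thus
\[|\Delta(\tau)|\lesssim\eta a|h||\tau|\lesssim\eta a\big(h^2+\tau_*^2+(\tau-\tau_*)^2\big).\]
Taking $\tau=\tau_*$ gives the lower bound for $\gamma(a(1+h))$. Maximizing over $\tau$ gives the upper bound, since the last term is absorbed by $-ca(\tau-\tau_*)^2$.

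Assume now that $a<C_1\eta$. Then $\partial_s^2F(s,0)=H'(s)-H'(-s)=O(\eta)$ for $s\le2a$. By Proposition \ref{prop_window}, the function $G(x)=\gamma(a(1+x))-Lx^2$ is concave on $[-\frac12,\frac12]$ for some $0\le L\lesssim\eta a^2\lesssim\eta^2a$. Also $G(x)\ge-Lx^2$. Therefore
\[G(\pm h)\ge(1-\eta)G(0)+\eta\,G(\pm h/\eta)\ge(1-\eta)G(0)-Lh^2/\eta ,\]
\[G(h)\le2G(0)-G(-h)\le(1+\eta)G(0)+Lh^2/\eta .\]
Since $G(0)=\gamma(a)$ and $L/\eta\lesssim\eta a$, the claim follows.
\end{proof}

\section{Second-order expansion of $|C_\delta K|$ near the ball}\label{sec_expansion}

\begin{theorem}\label{thm_expansion}
Let $n\ge2$ and $\delta_0\in(0,1)$. There are $\eps_0,C>0$ such that, for all $\delta\in[\delta_0,1)$, all $\eps\le\eps_0$ and every $\eps$-round convex body $K$,
\[\bigg|\Phi_\delta(K)-1-\frac{n(n-1)}{1+t}\sum_{k\ge1}\mu_k\|f_k\|^2\bigg|\le C\sqrt\eps\,\N .\]
\end{theorem}

For $n=2$ the coefficients agree with the second variation computed in \cite[Section 5]{Ha}. To prove the theorem, write \eqref{eq_window} as
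\begin{equation}\label{eq_split}
\frac{|K|-g_K(2sv)}{|S^{n-2}|}=V(s)+U(v,s)+\Gamma(v,s),
\end{equation}
where
\[V(s)=\int_{-s}^sH_0(z)\,dz,\qquad U(v,s)=\int_{-s}^s\E_wq(z)\,dz,\qquad\Gamma(v,s)=\E_w\gamma(s).\]
For $K=\B$ only the term $V$ is present.

\begin{proposition}\label{prop_averages}
We have
\begin{align}
\E_vU(v,a)&=-ab^{n-3}\|f\|^2+O(\eta a\N),\label{eq_avU}\\
\E_v\Gamma(v,a)&=ab^{n-3}\sum_{k\geq1}(\nu_k-1)\|f_k\|^2+O(\eta a\N).\label{eq_avG}
\end{align}
\end{proposition}
\begin{proof}
The number $|S^{n-2}|(V(a)+U(v,a))$ is the volume of $K\cap\{|y\cdot v|\le a\}$. Its average over $v$ is the integral over $K$ of a radial function. By polar coordinates,
\begin{equation}\label{eq_slab}
V(a)+\E_vU(v,a)=\frac{\E_u\big|\rho(u)\B\cap\{|y_1|\le a\}\big|}{|S^{n-2}|}=\E_u\Psi(f(u)),
\end{equation}
where
\[\Psi(x)=\frac1{n-1}\int_{-a}^a(\varrho^2-z^2)^{\frac{n-1}2}dz,\qquad\varrho=(1+nx)^{1/n}.\]
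We have $\Psi(0)=V(a)$ and $\Psi'(x)=\int_{-a/\varrho}^{a/\varrho}(1-z^2)^{\frac{n-3}2}dz$. Hence $\Psi''(0)=-2ab^{n-3}$, and $\Psi'''=O(a)$ near $0$. Since $\E f=0$, this proves \eqref{eq_avU}.

The slab in \eqref{eq_slab} cuts from the ball $\rho(u)\B$ the volume $|\rho(u)\B|-g_{\rho(u)\B}(2ae_1)$, and $\E_u|\rho(u)\B|=|K|$. Comparing with \eqref{eq_split} we get
\begin{equation}\label{eq_difference}
|S^{n-2}|\,\E_v\Gamma(v,a)=\E_u\,g_{\rho(u)\B}(2ae_1)-\E_v\,g_K(2av).
\end{equation}

In $\E_vg_K(2av)=\E_v\int1_K(y)1_K(y+2av)\,dy$ put $y=pu$ and $y+2av=p'u'$, with $u,u'\in S^{n-1}$. The angle $\psi=\psi(p,p')$ between $u$ and $u'$ is determined by
\begin{equation}\label{eq_cosines}
4a^2=(p-p')^2+4pp'\sin^2(\psi/2),\qquad|p-p'|<2a<p+p' .
\end{equation}
Given $p$ and $p'$, we have $u'=u_\psi:=u\cos\psi+e\sin\psi$, where $(u,e)$ is a uniformly distributed orthonormal pair. The variable $\xi=u\cdot v$ has density $\frac{|S^{n-2}|}{|S^{n-1}|}(1-\xi^2)^{\frac{n-3}2}$. Moreover $p'^2=p^2+4a^2+4ap\xi$ and $2a\sqrt{1-\xi^2}=p'\sin\psi$. Writing $\chi_p$ for the indicator of $\{\rho\ge p\}$, we find
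\[\E_vg_K(2av)=|S^{n-2}|\iint J\;\E\big[\chi_p(u)\chi_{p'}(u')\big]\,dp\,dp',\qquad J=\frac{(pp')^{n-2}\sin^{n-3}\psi}{(2a)^{n-2}},\]
the integral being over the region in \eqref{eq_cosines}. The same formula with $\chi_{p'}(u)$ in place of $\chi_{p'}(u')$ gives $\E_ug_{\rho(u)\B}(2ae_1)$. For fixed $p,p'$ the law of $(u,u')$ is symmetric, so \eqref{eq_difference} becomes
\begin{equation}\label{eq_fuglede}
\begin{split}
\E_v\Gamma(v,a)&=\frac12\iint J\;\E\big[(\chi_p(u)-\chi_p(u'))(\chi_{p'}(u)-\chi_{p'}(u'))\big]\,dp\,dp'\\
&=\frac12\,\E_{u,e}\iint_{\Omega(u,e)}J\,dp\,dp' .
\end{split}
\end{equation}
Here $\Omega(u,e)$ is the set of pairs $(p,p')$ such that both $p$ and $p'$ lie between $\rho(u)$ and $\rho(u_{\psi(p,p')})$, the lower endpoint being excluded.

Fix $(u,e)$ and let $d(\psi)=\rho(u_\psi)-\rho(u)$, a $C\eta$-Lipschitz function vanishing at $0$. Consider a pair $(p,p')$ in one of two situations:
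\begin{itemize}
\item[(I)] $(p,p')\in\Omega(u,e)$;
\item[(II)] $p$ and $p'$ lie between $\rho(u)$ and $\rho(u)+d(\theta)$.
\end{itemize}
In both, $p,p'\in[1-\eps,1+\eps]$ and $|p-p'|\lesssim\eta a$. In (I) this holds because $|p-p'|\lesssim\eta\psi$, and $\psi\lesssim a$ by \eqref{eq_cosines}. In (II) it holds because $|d(\theta)|\lesssim\eta\theta$, and it shows that $\psi(p,p')$ is defined. Now \eqref{eq_cosines} yields
\[|\psi-\theta|\lesssim a|p-1|+a|p'-1|+\eta|p-p'|\lesssim\eps a .\]
In particular $J=(1+O(\eps))\,b^{n-3}/(2a)$.

Let $d_*$ be $|d(\psi)|$ in (I) and $|d(\theta)|$ in (II). Both $p$ and $p'$ are within $d_*$ of $\rho(u)$, so
\[|d(\psi)-d(\theta)|\lesssim\eta|\psi-\theta|\lesssim\eta\big(a|f(u)|+d_*\big).\]
As $\eta$ is small, in both situations we obtain
\[|d(\psi)-d(\theta)|\le\kappa:=C\eta\big(a|f(u)|+|d(\theta)|\big).\]
By (I), the set $\Omega(u,e)$ is covered by two squares of sides $|d(\theta)|+\kappa$ and $\kappa$. By (II), it contains an open square of side $(|d(\theta)|-\kappa)_+$. Its area is therefore
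\[d(\theta)^2+O\big(\eta\,d(\theta)^2+\eta a^2f(u)^2\big).\]
Finally $d(\theta)=(1+O(\eps))(f(u_\theta)-f(u))$, and
\[\E_{u,e}\big(f(u_\theta)-f(u)\big)^2=2\sum_k(1-P_k(t))\|f_k\|^2=4a^2\sum_k(\nu_k-1)\|f_k\|^2 .\]
Substituting in \eqref{eq_fuglede} gives \eqref{eq_avG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_expansion}]
Write the radial function of $C_\delta K$ as $2a(1+h(v))$, so that $\Phi_\delta(K)=\E(1+h)^n$. At $s=a(1+h(v))$ the left side of \eqref{eq_split} equals $V(a)$. That side is nondecreasing in $s$. On $(0,a_1]$ we have $|U(v,s)|+\Gamma(v,s)\lesssim\eps s$ and $V'(s)\ge c$. Hence $|h|\lesssim\eps$.

Abbreviate $U=U(v,a)$ and $\Gamma=\Gamma(v,a)$, and set
\[m=aV'(a)=\frac{2ab^{n-1}}{n-1},\qquad X(v)=\frac12\E_w\big[q(a)+q(-a)\big].\]
We expand the three terms of \eqref{eq_split} at $s=a(1+h)$. For $V$ we use $V''(a)=-2ab^{n-3}$, for $U$ the Lipschitz bound on $q$, and for $\Gamma$ Proposition \ref{prop_freeze}. This gives, for every $v$,
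\begin{equation}\label{eq_implicit}
mh+U+\Gamma-a^3b^{n-3}h^2+2ahX=O\big(\eta(ah^2+\Gamma)\big).
\end{equation}
Since $|h|+|X|\lesssim\eps$, it follows that $|h+U/m|\lesssim\eta|h|+\Gamma/a$. From $0\le\Gamma\lesssim\eps a$ and \eqref{eq_avG} we get $\|\Gamma/a\|^2\lesssim\eps\,\E\Gamma/a\lesssim\eps\N$.

By \eqref{eq_linear}, with errors measured in $L^2$,
\begin{align*}
U&=\int_{-a}^a(1-z^2)^{\frac{n-3}2}T_zf\,dz+O(\eta a\|f\|),\\
X&=\tfrac12b^{n-3}(T_af+T_{-a}f)+O(\eta\|f\|).
\end{align*}
Odd harmonics cancel in both main terms. For even $k\geq 2$, equation \eqref{eq_ode} gives
\[\int_{-a}^a(1-z^2)^{\frac{n-3}2}P_k(z)\,dz=-\frac{2b^{n-1}P_k'(a)}{\lambda_k}=-mR_k .\]
We conclude that $\|h\|^2\lesssim\N$ and, again in $L^2$,
\begin{equation}\label{eq_first}
h=\sum_kR_kf_k+O(\eta\sqrt\N),\qquad X=b^{n-3}\sum_{k\text{ even}}P_k(a)f_k+O(\eta\sqrt\N).
\end{equation}

Now average \eqref{eq_implicit} over $v$, and add $\frac{n-1}2m\,\E h^2=ab^{n-1}\E h^2$. Using $a^2+b^2=1$, then Proposition \ref{prop_averages} and \eqref{eq_first}, we get
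\begin{align*}
m\Big(\E h+\frac{n-1}2\E h^2\Big)&=-\E U-\E\Gamma+ab^{n-3}\E h^2-2a\,\E[hX]+O(\eta a\N)\\
&=ab^{n-3}\sum_k\big(2-\nu_k+R_k^2-2R_kP_k(a)\big)\|f_k\|^2+O(\eta a\N).
\end{align*}
The coefficient in the sum is $\mu_k$. To finish, observe that
\[\E(1+h)^n=1+n\Big(\E h+\frac{n-1}2\E h^2\Big)+O(\eps\N),\qquad\frac{nab^{n-3}}m=\frac{n(n-1)}{1+t}.\qedhere\]
\end{proof}

\section{The sign of the coefficients}\label{sec_sign}

The first polynomials are
\begin{align*}
P_3&=\frac{(n+2)x^3-3x}{n-1},\qquad P_4=\frac{(n+2)(n+4)x^4-6(n+2)x^2+3}{n^2-1},\\
P_5&=\frac{(n+4)(n+6)x^5-10(n+4)x^3+15x}{n^2-1},\\
P_6&=\frac{(n+4)(n+6)(n+8)x^6-15(n+4)(n+6)x^4+45(n+4)x^2-15}{(n^2-1)(n+3)} .
\end{align*}
Substituting in \eqref{eq_mu}, with $a^2=(1-t)/2$, and factoring, we obtain for all $n\ge2$
\begin{equation}\label{eq_low}
\begin{aligned}
\mu_3&=-\frac{n+2}{n-1}\,t(1+t),\\
\mu_4&=\frac{3n(n+4)}{4(n-1)(n+1)^2}\,(1+t)^2\big(1-(n+2)t\big),\\
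\mu_5&=-\frac{n+4}{n^2-1}\,t(1+t)\big((n+6)t^2+n-4\big).
\end{aligned}
\end{equation}
Thus $\mu_4$ changes sign at $t=1/(n+2)$, and for $n=3$ the coefficient $\mu_5$ is positive exactly on $(0,\frac13)$. We show that no other harmonic raises the threshold.

\begin{proposition}\label{prop_sign}
Let $n\ge3$ and $t_n<\bar t<1$. There is $c>0$ such that $\mu_k\le-c\nu_k$ for all $k\ge3$ and all $t\in[\bar t,1)$.
\end{proposition}

We need two bounds. Laplace's formula states that $P_k(x)=\E(x+i\sqrt{1-x^2}\,\xi)^k$, where $\xi$ is a coordinate of a uniform point of $S^{n-2}$. Hence
\[|P_k(x)|\le M_k(x):=\E\big(x^2+(1-x^2)\xi^2\big)^{k/2}.\]
On $[0,1]$ the function $M_k$ is increasing and convex, with $M_k(1)=1$, and it does not increase with $k$ or with $n$. For even $k$ it is computed from $\E\xi^{2j}=\prod_{i=1}^j\frac{2i-1}{n+2i-3}$.

The second bound concerns the term $W_k$ in
\[(1-t)\mu_k=P_k(t)-t+W_k ,\]
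which is $0$ for odd $k$ and equals $2Q_k(a)^2-4aP_k(a)Q_k(a)$ for even $k$. We use Sonin's function $S_k(x)=P_k(x)^2+(1-x^2)P_k'(x)^2/\lambda_k$; see \cite[Section 7.3]{Sz}.

\begin{proposition}\label{prop_W}
Let $n\geq3$ and let $k\geq 6$ be even.
\begin{enumerate}
\item If $1\le j\le k$ and $a\le x<1$, then
\[W_k\le S_j(x)\big(y+\sqrt{y^2+4x^2y}\big),\qquad y=\frac{(n-1)^2}{(1-x^2)\lambda_k}.\]
\item If $n\ge13$ and $t\ge0$, then $W_k\le\frac t5+\frac1{2(n-1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We regard $W_k$ as a quadratic form in $P_k(a)$ and $bP_k'(a)/\sqrt{\lambda_k}$. Its largest eigenvalue gives the bound for $j=k$ and $x=a$. By \eqref{eq_ode}, $S_k'=2(n-2)xP_k'^2/\lambda_k\ge0$ on $[0,1]$. The recurrences
\[(1-x^2)P_k'=k(P_{k-1}-xP_k),\qquad(1-x^2)P_{k-1}'=(k+n-3)(xP_{k-1}-P_k)\]
give
\[S_k\le P_k^2+\frac{(1-x^2)P_k'^2}{k^2}=P_{k-1}^2+\frac{(1-x^2)P_{k-1}'^2}{(k+n-3)^2}\le S_{k-1}.\]
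These two monotonicity properties prove (1).

(2) Put $j=k-1$, $Q=Q_k(a)$ and $\widetilde Q=bQ_k'(a)/j$. Equation \eqref{eq_ode} reads $P_k(a)=aQ-jb\widetilde Q/(n-1)$, so
\[W_k=2tQ^2+\frac{4abj}{n-1}Q\widetilde Q\le\Big(2t+\frac j{n-1}\Big)(Q^2+\widetilde Q^2).\]
We apply Laplace's formula in dimension $n+2$. With $\xi$ a coordinate on $S^n$ and $Z=a+ib\xi$,
\[Q=\E\, Z^{j-1}(a+ib\xi),\qquad\widetilde Q=\E\, Z^{j-1}(b-ia\xi).\]
For real $\alpha,\beta$ with $\alpha^2+\beta^2=1$, the number $\alpha(a+ib\xi)+\beta(b-ia\xi)$ has modulus at most $1$. Also $|Z|^2\le Y:=(1+\xi^2)/2$, since $a^2\le\frac12$. Therefore $Q^2+\widetilde Q^2\le(\E|Z|^{j-1})^2\le\E Y^{j-1}$.

We claim that $2jY^{j-5}(1-Y)\le5$. For $j=5$ this holds because $Y\ge\frac12$. For $j\ge7$ it follows from $(j-4)Y^{j-5}(1-Y)\le1-Y^{j-4}\le1$. As $2(1-Y)=1-\xi^2$, we get $j\,\E Y^{j-1}\le5\Lambda$, where
\begin{multline*}
\Lambda=\E\frac{Y^4}{1-\xi^2}=\frac{n-1}{16(n-2)}\Big(1+\frac4{n-1}+\frac{18}{n^2-1}\\
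+\frac{60}{(n^2-1)(n+3)}+\frac{105}{(n^2-1)(n+3)(n+5)}\Big).
\end{multline*}
Since $j\geq5$, it follows that $W_k\le\Lambda\,(2t+\frac5{n-1})$. The number $\Lambda$ decreases with $n$, and equals $0.0998\ldots$ for $n=13$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sign}]
By \eqref{eq_munu} it suffices to prove $\mu_k\le-c$, because then $\nu_k\le5-\mu_k\le(1+5/c)(-\mu_k)$. For $k=3,4,5$ this follows from \eqref{eq_low}. For $n=3$ we also compute
\[\mu_6=-\frac{15}{2048}(1+t)^2\big(1463t^3-869t^2+17t+45\big).\]
For $t\geq0$ the arithmetic-geometric mean inequality gives $t^3+17t\ge8t^2$ and $731t^3+731t^3+45\ge864t^2$, so the cubic is at least $3t^2$. It remains to treat $k\ge7$ when $n=3$, and $k\ge6$ when $n\ge4$. Put $t'=\frac9{10}$ in the first case and $t'=\frac45$ in the second.

\smallskip\noindent\emph{The range $t'\le t<1$.}
For $j\le k$, the convexity of $M_j$ and the bound $|R_k|\le1$ give
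\[\mu_k\le1-\frac{1-M_j(t')}{1-t'}+\begin{cases}0,&k\text{ odd},\\1+2M_j\big(\sqrt{(1-t')/2}\big),&k\text{ even}.\end{cases}\]
For $n\ge4$ we take $j=6$, and use $M_6(\frac45)<0.467$ and $M_6(1/\sqrt{10})<0.163$. For $n=3$ and odd $k$ we use $M_6(\frac9{10})<0.754$. For $n=3$ and even $k$ we use $M_8(\frac9{10})<0.694$ and $M_8(1/\sqrt{20})<0.282$. In each case $\mu_k<-0.3$.

\smallskip\noindent\emph{The range $t_n\le t\le t'$.}
We show that $t-P_k(t)-W_k$ has a positive lower bound independent of $k$ and $t$. The lower bounds used below are concave in $t$, so it is enough to check them at the endpoints.

Let $n=3$, so that $a^2\le\frac13$. We have $P_8(1/\sqrt3)=\frac{11}{72}$ and $P_8'(1/\sqrt3)=\frac{29}{6\sqrt3}$. Proposition \ref{prop_W}(1), with $j=8$ and $y\le\frac1{12}$, gives
\[W_k\le\frac{4453}{46656}\cdot\frac{1+\sqrt{17}}{12}<0.041\qquad(k\ge8).\]
Bernstein's inequality \cite[Theorem 7.3.3]{Sz} states that $|P_k(t)|\le(2/\pi k)^{1/2}(1-t^2)^{-1/4}$. On $[\frac13,\frac9{10}]$ it yields $t-P_k(t)>0.042$ for $k\ge8$, and $t-P_7(t)>0.02$. This settles $n=3$.

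For $n\ge4$ we apply Proposition \ref{prop_W}(1) with $j=6$ and $x=1/\sqrt2$. Here
\begin{equation}\label{eq_S6}
\begin{gathered}
S_6(1/\sqrt2)=\frac{(n^3-12n^2-16n+72)^2+6(n+4)(n^2-6n-12)^2}{64(n^2-1)^2(n+3)^2},\\
y=\frac{2(n-1)^2}{\lambda_k}\le\frac{(n-1)^2}{3(n+4)} .
\end{gathered}
\end{equation}

Let $n=4$. Then $S_6(1/\sqrt2)=\frac1{21}$, whence $W_6<0.063$, and $W_k<0.045$ for $k\ge8$. We have $P_k(t)=\frac{\sin(k+1)\theta}{(k+1)\sin\theta}\le\frac1{(k+1)\sqrt{1-t^2}}$. On $[\frac16,\frac45]$ this gives $t-P_k(t)>0.053$ for $k\ge8$, and $t-P_7(t)>0.039$. On $[0.22,\frac45]$ it gives $t-P_6(t)>0.073$. On $[\frac16,0.22]$ we have $P_6(t)\le0$, because $0.22<\cos\frac{3\pi}7$, and so $t-P_6(t)\ge\frac16$. This settles $n=4$.

Let $n\ge5$. We use $P_k(t)\le M_6(t)$ and
\[M_6(t)\le\frac{15}{(n^2-1)(n+3)}+\frac{9t^2}{n^2-1}+\frac{3t^4}{n-1}+t^6 .\]
It follows that $(n+2)M_6(t_n)<0.61$ for $n\ge5$, and $(n+2)M_6(t_n)<0.09$ for $n\ge13$. Recall also that $M_6(\frac45)<0.467$. Therefore $t-M_6(t)\ge0.39/(n+2)$ on $[t_n,\frac45]$. For $5\leq n\le12$ this exceeds $W_k$, since \eqref{eq_S6} gives the bounds
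\[\begin{array}{c|cccccccc}
n&5&6&7&8&9&10&11&12\\\hline
(n+2)W_k\le{}&0.27&0.20&0.15&0.12&0.09&0.08&0.09&0.11
\end{array}\]
For $n\ge13$, Proposition \ref{prop_W}(2) gives
\[t-P_k(t)-W_k\ge\frac45t-M_6(t)-\frac1{2(n-1)}.\]
The right side is at least $(0.8-0.09-0.625)/(n+2)>0$ at $t=t_n$, and exceeds $0.13$ at $t=\frac45$. The proof is complete.
\end{proof}

\section{Maximality of ellipsoids}\label{sec_max}

\begin{proof}[Proof of Theorem \ref{thm_local}]
(1) By affine invariance we may place $K$ as in Proposition \ref{prop_position}. Then \eqref{eq_munu} and Proposition \ref{prop_sign} give
\[\sum_k\mu_k\|f_k\|^2\le-c\N+5c\big(\|f_1\|^2+\|f_2\|^2\big)\le-\frac c2\N\]
if $\eps$ is small. Decreasing $\eps$ further, Theorem \ref{thm_expansion} yields $\Phi_\delta(K)\le1-c'\N$ for all $\delta\in[\delta_0,1)$. Finally
\[A(K)\le\frac{|K\triangle\B|}{|\B|}=n\,\E|f|\le n\sqrt\N .\]

(2) Now $t<t_n$. If $t<1/(n+2)$ take $k=4$. Otherwise $n=3$ and $\frac15\le t<\frac13$, and we take $k=5$. In both cases $\mu_k>0$ by \eqref{eq_low}. Let $Y$ be a spherical harmonic of degree $k$ with $\|Y\|=1$, and define $K$ by $\rho^n=1+n\beta Y$. For small $\beta>0$ this body is convex and $O(\beta)$-round, and it tends to $\B$ in $C^\infty$ as $\beta\to0$. It is symmetric when $k=4$. By Theorem \ref{thm_expansion},
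\[\Phi_\delta(K)=1+\frac{n(n-1)}{1+t}\mu_k\beta^2+O(\beta^{5/2}),\]
which exceeds $1$ for small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
Let $\eps$ be given by Theorem \ref{thm_local}(1) for $\delta_0=\frac12(1+\delta_n^*)$. Let $\sigma$ be given by Proposition \ref{prop_far} for this $\eps$, and put $\delta_n=\max\{\delta_0,1-\sigma\}$. If $\dBM(K,\B)\le\eps$, Theorem \ref{thm_local}(1) applies. Otherwise $\Phi_\delta(K)\le1-\sigma\le1-\frac\sigma4A(K)^2$, because $A(K)\le2$. The equality statement follows, since $A(K)=0$ only for ellipsoids and $\Phi_\delta=1$ on ellipsoids.
\end{proof}

\section{The plane}\label{sec_plane}

Let $n=2$ and parametrize $S^1$ by the angle $\phi$. Relation \eqref{eq_delta} becomes $\theta+\sin\theta=\pi(1-\delta)$. We have $P_k(t)=\cos k\theta$, and for even $k$
\begin{equation}\label{eq_planeR}
|R_k|=\frac{|\sin(k\theta/2)|}{kab}.
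\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_polygons}]
Take $K_N$ centred at the origin, of area $\pi$, with $\phi=0$ pointing to the midpoint of a side. It is $O(N^{-2})$-round and $f$ has period $2\pi/N$. For $|\phi|\le\pi/N$ we have $\rho^2=\frac{\pi/N}{\tan(\pi/N)\cos^2\phi}$, and hence
\[f=\frac12\Big(\phi^2-\frac{\pi^2}{3N^2}\Big)+O(N^{-4})=\frac2{N^2}\sum_{j\ge1}\frac{(-1)^j}{j^2}\cos(jN\phi)+O(N^{-4}).\]
As $\delta$ is fixed, $\mu_k$ and $\nu_k$ are bounded, and $\mu_k=\frac{\cos k\theta-t}{1-t}+O(1/k)$ by \eqref{eq_planeR}. Theorem \ref{thm_expansion} gives
\[\Phi_\delta(K_N)=1+\frac4{N^4\sin^2\theta}\sum_{j\ge1}\frac{\cos(2\pi jx_N)-\cos\theta}{j^4}+O(N^{-5}).\]
The asserted formula follows from the identity
\[\sum_{j\geq1}\frac{\cos(2\pi jx)}{j^4}=\frac{\pi^4}{90}\big(1-30x^2(1-x)^2\big),\qquad0\le x\le1 .\]
Along even $N$, the sequence $x_N$ is either equidistributed, or periodic and takes the value $0$. In both cases $30x_N^2(1-x_N)^2<\frac12(1-\cos\theta)$ on a set of positive density.
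\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_excess}]
Here $\theta$ is small and comparable to $1-\delta$, and all constants are absolute.

For the lower bound, Dirichlet's theorem gives $j\in\{1,2,3\}$ and an integer $l$ with $|l-j\pi/\theta|\le\frac14$. The even number $k=2l$ is comparable to $1/\theta$, and $|k\theta-2\pi j|\le\theta/2$. Thus
\[1-\cos k\theta\le1-\cos(\theta/2)\le\tfrac12(1-t),\]
and $R_k=O(\theta)$ by \eqref{eq_planeR}. So $\mu_k\ge\frac12-O(\theta)$ and $\nu_k\le\frac32$. Take $f=c_0k^{-2}\cos k\phi$. If $c_0$ is a small constant, then $(1/\rho)''+1/\rho>0$, so $f$ defines a symmetric convex body, which is $O(\theta^2)$-round. Theorem \ref{thm_expansion} gives $\Phi_\delta(K)-1\ge c\theta^4$.

For the upper bound, Propositions \ref{prop_far} and \ref{prop_position} allow us to assume that $K$ is $\eps$-round, for a small fixed $\eps$, with $\|f_1\|+\|f_2\|\lesssim\eps\|f\|$. Let
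\[\mathcal B=\{k>\pi/\theta:\nu_k<10\}.\]
We claim that $\mu_k\le-c\nu_k$ for all $k\ge3$ outside $\mathcal B$. For $k=3,4$ this follows from \eqref{eq_low} and \eqref{eq_munu}. For $5\le k\le\pi/\theta$ we have
\[\nu_k=1+\frac{\sin^2(k\theta/2)}{\sin^2(\theta/2)}\ge1+\frac{4k^2}{\pi^2}>10 .\]
Whenever $\nu_k\ge10$ we have $\mu_k\le5-\nu_k\le-\nu_k/2$, and the claim follows. As in the proof of Theorem \ref{thm_local}, the negative terms absorb the error in Theorem \ref{thm_expansion}, leaving
\[\Phi_\delta(K)-1\lesssim\sum_{k\in\mathcal B}\|f_k\|^2 .\]
Each $k\in\mathcal B$ satisfies $|\sin(k\theta/2)|<3\theta/2$, so it lies within distance $5$ of $2\pi j/\theta$ for some $j\ge1$. By convexity, $(1/\rho)''+1/\rho$ is a nonnegative measure, and its mass $\int_0^{2\pi}d\phi/\rho$ is bounded. Hence $f'$ has bounded variation, uniformly in $K$, and $\|f_k\|\lesssim k^{-2}$. We conclude that
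\[\Phi_\delta(K)-1\lesssim\sum_{j\ge1}(\theta/j)^4\lesssim(1-\delta)^4 .\qedhere\]
\end{proof}

\end{document}
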